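\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Rp}{\mathbb{R}^d_+}
\newcommand{\Sp}{\mathbb{S}^{+}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\iss}[2]{\langle #1,#2\rangle}
\newcommand{\eqd}{\stackrel{\mathcal{D}}{=}}

\begin{document}

\title[Tails of a multidimensional affine recursion]
{Tails of a generalized multidimensional affine recursion via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the series solution of $R\eqd\sum_{i=1}^NA_iR_i+B$, where the $A_i$ are i.i.d.\ nonnegative invertible matrices and $B$ is a nonnegative vector. Mirek proved that $t^{\chi}\P(\iss Ru>t)$ converges as $t\to\infty$ for a suitable $\chi>0$, and that the limit is positive if $\chi\ge1$. His proof rests on Kesten's renewal theorem and on the spectral theory of Guivarc'h and Le Page. We give a short self-contained proof which uses neither. It is based on a maximum principle, an explicit barrier and a Liouville theorem. It requires no regularity of the law of $B$, and it shows that the limit is positive for every $\chi$.
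\end{abstract}
\maketitle

\section{Introduction and statement of the results}\label{INT}

Fix integers $d\ge2$ and $N\ge2$. We write $\iss xy$ and $|x|$ for the Euclidean scalar product and norm on $\R^d$, and $\|a\|$ and $a^*$ for the operator norm and the transpose of a matrix $a$. Put $\Rp=[0,\infty)^d$, $\Sp=\{x\in\Rp:|x|=1\}$ and $\one=(1,\ldots,1)$. The notation $x>0$ means that all coordinates of $x$ are strictly positive. Let $G$ be the semigroup of invertible $d\times d$ matrices with nonnegative entries, and let $G^\circ$ consist of those with no zero entry.

Let $A$ be a random element of $G$ with law $\mu$, and let $B$ be a random vector in $\Rp$. We study the equation
\begin{align}\label{eq}
R\eqd\sum_{i=1}^NA_iR_i+B,
\end{align}
in which the $A_i$ are copies of $A$, the $R_i$ are copies of the unknown $R\in\Rp$, and all variables on the right are independent.

In dimension one, the power tail of $R$ was found by Jelenkovi\'c and Olvera-Cravioto \cite{JO1}, who extended Goldie's implicit renewal theory \cite{Go} to trees. For matrices it is the main theorem of Mirek \cite{Mi}. The case $B=0$ is treated in \cite{BDGM}, and other classes of matrices in \cite{BDMM}. The proofs in \cite{Mi,BDGM} change the measure by means of the theory of Guivarc'h and Le Page \cite{GL}, verify the four hypotheses of Kesten's Markov renewal theorem \cite{K2}, and check direct Riemann integrability. Positivity of the limit has been a separate problem; see \cite{BDZ,JO2} for $d=1$. For matrices it was left open in \cite{Mi} when $\chi<1$. Buraczewski and Mentemeier \cite{BM} proved it under additional assumptions, using precise large deviations and a second moment argument on the tree. Our aim is to obtain both the limit and its positivity by one elementary argument.

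Let $\Gamma\subseteq G$ be the semigroup generated by the support of $\mu$, and put $\Gamma^\circ=\Gamma\cap G^\circ$. We call $\Gamma$ \textbf{contractive} if $\Gamma^\circ\ne\emptyset$, and \textbf{irreducible} if its only invariant subspaces are $\{0\}$ and $\R^d$. By the Perron--Frobenius theorem, if $a\in G^\circ$ has spectral radius $\lambda_a$, then there are vectors $v,w>0$ with $\iss vw=1$ such that
\begin{align}\label{PF}
\lim_{n\to\infty}\lambda_a^{-n}a^n=\pi,\qquad\text{where }\pi x=\iss xwv\ \text{ and }\ a\pi=\lambda_a\pi .
\end{align}
Let $\Pi_n=A_1\cdots A_n$ be a product of independent copies of $A$, and set
\begin{align*}
\kappa(s)=\lim_{n\to\infty}(\E\|\Pi_n\|^s)^{1/n}=\inf_{n\ge1}(\E\|\Pi_n\|^s)^{1/n},\qquad
s_\infty=\sup\{s\ge0:\E\|A\|^s<\infty\}.
\end{align*}

The first result specifies the solution that we consider. It is the one constructed in \cite{Mi}.

\begin{thm}\label{thm1}
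Let $\Gamma$ be contractive and irreducible, and let $\E\|A\|^{s_1}\le1/N$ for some $s_1\in(0,1]$. If $\E|B|^{s_1}<\infty$, then \eqref{eq} has a solution $R$ with $\E|R|^{s_1}<\infty$, unique in law. It is given by the series \eqref{defR}.
\end{thm}

The main result is the following.

\begin{thm}\label{thm2}
Let $\Gamma$ be contractive and irreducible, and let $\E\|A\|^{s_1}\le1/N$ for some $s_1\in(0,1]$. Assume that $s_\infty>s_1$ and $\lim_{s\uparrow s_\infty}\kappa(s)>1/N$.
\begin{itemize}
\item[(a)] There is exactly one $\chi>s_1$ with $N\kappa(\chi)=1$, and $\chi<s_\infty$.
\item[(b)] Suppose that $\P(B>0)>0$ and $\E|B|^{\chi+\varepsilon}<\infty$ for some $\varepsilon>0$. Then there are a continuous function $e_\chi:\Sp\to(0,\infty)$ and a constant $C_\chi\in(0,\infty)$ such that the solution $R$ of Theorem \ref{thm1} satisfies
\begin{align}\label{tail}
\lim_{t\to\infty}t^\chi\,\P(\iss Ru>t)=C_\chi e_\chi(u),\qquad\text{uniformly in }u\in\Sp.
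\end{align}
\end{itemize}
\end{thm}

This contains the main theorem of \cite{Mi} (Theorem 1.8 in the arXiv version). That theorem also assumes that $\Gamma$ is strongly irreducible, that $s_1\le1/2$, and that the law of $B$ is nonsingular or gives no mass to the hyperplanes $\iss xu=r$. It asserts $C_\chi>0$ only for $\chi\ge1$. Its hypothesis $\E\|A\|^\chi\log^+\|A\|<\infty$ is automatic by (a). The restriction $d\ge2$ is implicit in \cite{Mi}, since the proof there needs the dominant eigenvalues of $\Gamma$ to generate a dense group.

Here is the plan of the proof. The tail of $R$ is encoded in the behaviour near $x=0$ of a smoothed version $f(x)$ of $\P(\iss Rx>1)$. This function almost solves a linear equation $Lf=f$, which has a positive solution $e_\chi$ homogeneous of degree $\chi$. A maximum principle gives $f\le Ce_\chi$. A Liouville theorem then shows that, along a sequence of scales, $f/e_\chi$ is uniformly close to its upper limit at $0$. The same maximum principle carries a lower bound for $f/e_\chi$ from one scale down to the origin. This last step gives the convergence and the positivity at once. The only outside results we use are the theorems of Perron--Frobenius, Schauder--Tychonoff and Arzel\`a--Ascoli. The method does not give the integral formula for $C_\chi$ that appears in the course of the renewal proof.

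Several ingredients have known sources. The comparison of $f$ with $Lf$ is the starting point of \cite{Go,JO1,Mi}. The construction of eigenfunctions in Lemma \ref{eig} comes from \cite{K1,GL,BDGM}. Lemma \ref{geo}(i) is a known property of strongly irreducible proximal semigroups \cite{GU}, for which we include a short proof. Proposition \ref{liou} is a lemma of Choquet--Deny type, close to those of Kesten \cite{K2} and Mentemeier \cite{Me1}. We prove it by adapting the classical extremal argument \cite[Chapter XI]{F}. Rescaling limits were used to classify fixed points of smoothing transforms in \cite{DL,Me2}. Barriers built from neighbouring exponents are familiar from travelling waves \cite{Di}, and supersolutions were applied to thin tails in \cite{AD}. The contribution of this note is the use of such barriers at the exponent $\chi$, in place of renewal theory and large deviations.

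\section{Transfer operators}\label{TO}

From now on $\Gamma$ is contractive and irreducible, and $\E\|A\|^{s_1}\le1/N$. The letter $C$ denotes finite constants which may change from line to line. Put $m(s)=N\kappa(s)$. For a function $h$ on $\Rp$ define
\begin{align*}
Lh(x)=N\,\E h(A^*x),\qquad\text{so that}\qquad L^nh(x)=N^n\,\E h(\Pi_n^*x).
\end{align*}
We apply $L$ only to continuous functions that are $O(1+|x|^s)$ for some $s$ with $\E\|A\|^s<\infty$. The operator $L$ preserves inequalities and commutes with dilations of $x$. Note that every element of $\Gamma$ lies in the support of the law of some $\Pi_n$.

\begin{lem}\label{eig}
Let $s>0$ and $\E\|A\|^s<\infty$. Then $\kappa(s)>0$, and there is a continuous function $e_s$ on $\Rp$, homogeneous of degree $s$, such that
\begin{align*}
C^{-1}|x|^s\le e_s(x)\le C|x|^s\qquad\text{and}\qquad Le_s=m(s)e_s.
\end{align*}
\end{lem}

\begin{proof}
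The operator $P\phi(y)=\E\big[|Ay|^s\phi(Ay/|Ay|)\big]$ acts on $C(\Sp)$, and $P1>0$. So $\nu\mapsto\nu P/\nu(P1)$ maps the weakly compact convex set of probability measures on $\Sp$ continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point, that is, $\nu P=\varrho\nu$ with $\varrho>0$. Put $e_s(x)=\int\iss xy^s\,\nu(dy)$. Then
\begin{align*}
\E e_s(A^*x)=\int\E\iss x{Ay}^s\,\nu(dy)=\varrho\,e_s(x).
\end{align*}
Clearly $e_s(x)>0$ if $x>0$. Choose $n$ with $\P(\Pi_n\in G^\circ)>0$. Then $\varrho^ne_s(x)=\E e_s(\Pi_n^*x)>0$ for every $x\ne0$, and the two-sided bound follows by compactness of $\Sp$. Finally, $|a^*\one|$ is comparable to $\|a\|$ for nonnegative matrices $a$. Hence $\varrho^ne_s(\one)=\E e_s(\Pi_n^*\one)$ is comparable to $\E\|\Pi_n\|^s$ uniformly in $n$, and $\varrho=\kappa(s)$.
\end{proof}

The next lemma is the only place where irreducibility is used.

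\begin{lem}\label{geo}
\begin{itemize}
\item[(i)] The multiplicative group $\Lambda$ generated by $\{\lambda_a:a\in\Gamma^\circ\}$ is dense in $(0,\infty)$.
\item[(ii)] $m(s_1)<1$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $a\in\Gamma^\circ$, write $\lambda=\lambda_a$, and take $v,w,\pi$ from \eqref{PF}. By irreducibility, each of the sets $\{bv:b\in\Gamma\}$ and $\{b^*w:b\in\Gamma\}$ spans $\R^d$.

(i) Suppose not. Then $\Lambda$ is closed and discrete in $(0,\infty)$. For $b\in\Gamma$ we have $a^nb\in\Gamma^\circ$, and $\lambda^{-n}\lambda_{a^nb}$ converges to the spectral radius of $\pi b$, which is $\iss{bv}w>0$. Thus $\iss{bv}w\in\Lambda$ for all $b\in\Gamma$. Now take $b,c\in\Gamma$. The numbers $\lambda^{-n}\iss{ba^ncv}w$ lie in $\Lambda$ and converge to $\iss{b\pi cv}w>0$, so they are eventually equal to their limit. In other words, for some $n_0\ge1$,
\begin{align*}
\iss{ba^n(I-\pi)cv}w=0\qquad\text{for all }n\ge n_0.
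\end{align*}
Since $a^{n_0}$ is invertible, the Cayley--Hamilton theorem expresses $I$ as a linear combination of positive powers of $a^{n_0}$. Therefore $\iss{(I-\pi)cv}{b^*w}=0$ for all $b,c\in\Gamma$. This gives $\pi=I$, which is impossible because $\pi$ has rank one and $d\ge2$.

(ii) We have $\kappa(s_1)^n\le\E\|\Pi_n\|^{s_1}\le(\E\|A\|^{s_1})^n\le N^{-n}$. If $m(s_1)\ge1$, all of these are equalities, so $\|\Pi_n\|=\|A_1\|\cdots\|A_n\|$ a.s. By continuity, the norm is then multiplicative on $\Gamma$. Now \eqref{PF} yields $\|a\|=\lambda$, $|v||w|=\|\pi\|=1$, and $\|\pi b\pi\|=\|b\|$ for $b\in\Gamma$. As $\pi b\pi=\iss{bv}w\pi$, we get $\iss{bv}w=\|b\|\ge|bv||w|$. By the equality case of the Cauchy--Schwarz inequality, every $bv$ is a multiple of $w$. This is impossible, since these vectors span $\R^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
By H\"older's inequality $\log m$ is convex. It is finite, hence continuous, on $(0,s_\infty)$. We have $m(s_1)<1$, and $m>1$ somewhere in $(s_1,s_\infty)$. So $m(\chi)=1$ for some $\chi\in(s_1,s_\infty)$, and convexity gives
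\begin{align}\label{signs}
m(s)<1\ \text{ for }s_1\le s<\chi,\qquad m(s)>1\ \text{ for }s>\chi.
\end{align}
In particular $\chi$ is unique.
\end{proof}

\begin{lem}[Maximum principle]\label{max}
Suppose that $h(x)\le C|x|^{s_1}$ on $\Rp$, and that $h(x)\le Lh(x)$ at every point where $h(x)>0$. Then $h\le0$.
\end{lem}

\begin{proof}
The positive part of $h$ satisfies $h^+\le Lh^+$ everywhere. Hence $h^+\le L^nh^+\le CL^ne_{s_1}=Cm(s_1)^ne_{s_1}\to0$.
\end{proof}

\section{Construction of the solution}\label{COS}

We use the tree construction of \cite{JO1,Mi}. To each finite word $\bi=i_1\ldots i_n$ in the letters $1,\ldots,N$ attach a copy $A_\bi$ of $A$ and a copy $B_\bi$ of $B$, all independent. Put $S_\bi=A_{i_1}A_{i_1i_2}\cdots A_{i_1\ldots i_n}$ and $S_\emptyset=I$, and define
\begin{align}\label{defR}
R=\sum_{n=0}^\infty\sum_{|\bi|=n}S_\bi B_\bi.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm1}]
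Since $s_1\le1$ and $m(s_1)<1$,
\begin{align*}
\E|R|^{s_1}\le\E|B|^{s_1}\sum_{n\ge0}N^n\,\E\|\Pi_n\|^{s_1}<\infty.
\end{align*}
So the series converges a.s. Grouping the words by their first letter gives \eqref{eq}. If $R'$ is any solution with $\E|R'|^{s_1}<\infty$, then iterating \eqref{eq} gives
\begin{align*}
R'\eqd\sum_{|\bi|<n}S_\bi B_\bi+\sum_{|\bi|=n}S_\bi R'_\bi,
\end{align*}
with independent copies $R'_\bi$ of $R'$. The moment of order $s_1$ of the last sum is at most $N^n\E\|\Pi_n\|^{s_1}\E|R'|^{s_1}$, which tends to $0$. Hence $R'\eqd R$.
\end{proof}

\section{A Liouville theorem}\label{LIO}

In the rest of the paper the hypotheses of Theorem \ref{thm2} hold, so that $Le_\chi=e_\chi$. For a function $h$ on $\Rp$ and $t>0$ put
\begin{align*}
h_t(x)=t^{-\chi}h(tx),\qquad \widehat h(x)=h(x)/e_\chi(x)\quad(x\ne0).
\end{align*}
Thus $\widehat{h_t}(x)=\widehat h(tx)$. Given $K<\infty$, let $\mathcal K$ be the set of functions $h:\Rp\to\R$ with $h(0)=0$ and
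\begin{align}\label{hold}
|h(x)-h(y)|\le K|x-y|^{s_1}(|x|+|y|)^{\chi-s_1},\qquad x,y\in\Rp.
\end{align}
This set is invariant under $h\mapsto h_t$. By the Arzel\`a--Ascoli theorem it is compact for locally uniform convergence. Its elements satisfy $|h(x)|\le K|x|^\chi$. So $\widehat h$ is bounded, and by dominated convergence $h\mapsto Lh(x)$ is continuous on $\mathcal K$ for each $x$.

\begin{prop}\label{liou}
If $h\in\mathcal K$ and $Lh=h$, then $h$ is a constant multiple of $e_\chi$.
\end{prop}

\begin{proof}
We first observe that, for continuous $g$ with $Lg=g$,
\begin{align}\label{strong}
\text{if $\widehat g$ attains its maximum at $x$, then it does so at $a^*x$ for all $a\in\Gamma$.}
\end{align}
Indeed, if $M$ is the maximum, then $Me_\chi-g$ is continuous and nonnegative, and $N^n\E(Me_\chi-g)(\Pi_n^*x)=(Me_\chi-g)(x)=0$ for every $n$.

The set $\mathcal H=\{h\in\mathcal K:Lh=h\}$ is compact, and it is invariant under $h\mapsto h_t$ and $h\mapsto-h$. Fix $a\in\Gamma^\circ$, write $\lambda=\lambda_a$, and let
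\begin{align*}
M=\sup\{\widehat h(\lambda x)-\widehat h(x):h\in\mathcal H,\ x\in\Rp\setminus\{0\}\}.
\end{align*}
By dilation invariance we may restrict $x$ to $\Sp$, so the supremum is attained at some pair $(h,x)$. Put $x_n=(a^*)^nx$. Applying \eqref{strong} to $g=h_\lambda-h$ gives $\widehat h(\lambda x_n)-\widehat h(x_n)=M$ for all $n$. By \eqref{PF}, the points $z_n=\lambda^{-n}x_n$ converge to $\iss xvw\ne0$. So by equicontinuity of $\mathcal K$,
\begin{align*}
\widehat h(x_{n+1})-\widehat h(\lambda x_n)=\widehat{h_{\lambda^{n+1}}}(z_{n+1})-\widehat{h_{\lambda^{n+1}}}(z_n)\longrightarrow0.
\end{align*}
Thus $\widehat h(x_{n+1})-\widehat h(x_n)\to M$. Since $\widehat h$ is bounded, $M=0$.

Now let $h\in\mathcal H$ be arbitrary. Using $M=0$ for both $h$ and $-h$, we get $h_{\lambda_a}=h$ for every $a\in\Gamma^\circ$. The set $\{t:h_t=h\}$ is a closed subgroup of $(0,\infty)$, so by Lemma \ref{geo}(i) it is all of $(0,\infty)$. Hence $\widehat h$ is constant on rays, and it attains its maximum at some $x\in\Sp$. By \eqref{strong} and \eqref{PF},
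\begin{align*}
\max\widehat h=\lim_{n\to\infty}\widehat h\big(\lambda^{-n}(a^*)^nx\big)=\widehat h(w).
\end{align*}
The same argument for $-h$ gives $\min\widehat h=\widehat h(w)$.
\end{proof}

\section{Proof of the main theorem}\label{GMT}

Fix $k\ge1$. We smooth the function $\P(\iss Rx>1)$ by setting
\begin{align*}
\varphi(y)=1-\exp\big(-k(y-1)^+\big),\qquad f(x)=\E\varphi(\iss Rx),\quad x\in\Rp.
\end{align*}
Constants may depend on $k$, which stays fixed until the last step. The function $\varphi$ is nondecreasing, takes values in $[0,1]$ and vanishes on $[0,1]$. It satisfies $|\varphi(y)-\varphi(y')|\le k|y-y'|^\sigma$ for every $\sigma\in(0,1]$. In particular $f$ is continuous, and $f(x)\le C|x|^{s_1}$ by Theorem \ref{thm1}. Since $\iss R\one\ge|R|$, we also have
\begin{align}\label{ftail}
\varphi(2)\,\P(|R|>t)\le f(2t^{-1}\one),\qquad t>0.
\end{align}

Choose $0<\delta\le\min(s_1,\varepsilon)$ such that $\chi+\delta<s_\infty$ and $(\chi-s_1)/\delta\in\{\frac12,\frac32,\frac52,\ldots\}$. Put $p=\chi+\delta/2$ and $q=\chi+\delta$, and note that $p\le2\chi$. Our barriers are built from the function
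\begin{align*}
\psi=e_p-e_q.
\end{align*}
The ratio $\widehat\psi=\psi/e_\chi$ tends to $0$ as $x\to0$ and to $-\infty$ as $|x|\to\infty$, so it is bounded above. Since $m(p)>1$ by \eqref{signs}, there are $c,r>0$ such that
\begin{align}\label{psi}
L\psi-\psi=(m(p)-1)e_p-(m(q)-1)e_q\ge c|x|^p\qquad\text{for }|x|\le r.
\end{align}

Equation \eqref{eq} enters only through the following two inequalities.

\begin{lem}\label{lin}
\begin{itemize}
\item[(i)] $Lf\le f+f^2$ at every point where $f\le1/2$.
\item[(ii)] If $s_1\le s\le\chi$ and $f\le C|x|^s$ on $\Rp$, then $f\le Lf+C|x|^{s+\delta}$ on $\Rp$.
\end{itemize}
\end{lem}

\begin{proof}
Put $Y_0=\iss Bx$ and $Y_i=\iss{A_iR_i}x$ for $1\le i\le N$. These variables are independent and nonnegative. We have $f(x)=\E\varphi(Y_0+\cdots+Y_N)$, and $\E\varphi(Y_i)=Lf(x)/N$ for $i\ge1$.

(i) Since $(Y_0+\cdots+Y_N-1)^+\ge\sum_{i=1}^N(Y_i-1)^+$, independence gives
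\begin{align*}
1-f\le(1-Lf/N)^N\le\exp(-Lf).
\end{align*}
It remains to note that $-\log(1-y)\le y+y^2$ for $0\le y\le1/2$.

(ii) Let $Y_i$ be the largest of $Y_0,\ldots,Y_N$. If $(N+1)Y_i\le1$, then $\varphi$ vanishes at the sum. Otherwise its value there is at most $\varphi(Y_i)+k\sum_{j\ne i}Y_j^\delta$. Therefore
\begin{align*}
f(x)\le Lf(x)+\E\varphi(Y_0)+k\sum_{i\ne j}\P\big((N+1)Y_i>1\big)\,\E Y_j^\delta,
\end{align*}
where $i,j$ run over $\{0,\ldots,N\}$. Here $\E\varphi(Y_0)\le\E Y_0^{s+\delta}\le C|x|^{s+\delta}$, and $\E Y_j^\delta\le C|x|^\delta$ because $\delta\le s_1$. By \eqref{ftail}, $\P(|R|>t)\le Ct^{-s}$ for all $t>0$. Conditioning on $A_i$ and using $\E\|A\|^s<\infty$, we get $\P((N+1)Y_i>1)\le C|x|^s$ for $i\ge1$. For $i=0$ the same bound follows from Markov's inequality.
\end{proof}

\begin{lem}[Upper bound]\label{upper}
The function $f$ belongs to $\mathcal K$ for some $K<\infty$, and $Lf(x)-f(x)=O(|x|^p)$ as $x\to0$.
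\end{lem}

\begin{proof}
Suppose that $f\le C|x|^s$, where $s\ge s_1$ and $s+\delta<\chi$. Then $m(s+\delta)<1$. By Lemma \ref{lin}(ii), the function $h=f-K_0e_{s+\delta}$ satisfies $h\le Lh$ when $K_0$ is large. Also $h\le f\le C|x|^{s_1}$, so Lemma \ref{max} gives $f\le C|x|^{s+\delta}$. Starting from $s=s_1$, we reach $s=\chi-\delta/2$ in finitely many steps. Lemma \ref{lin}(ii) then gives
\begin{align}\label{sub}
f\le Lf+C|x|^p.
\end{align}

Next put $h=f+K_1\psi-K_2e_\chi$. By \eqref{psi} and \eqref{sub}, we can choose $K_1>0$ so that $h\le Lh$ for $|x|\le r$, whatever the value of $K_2$. Then choose $K_2$ so large that $K_2e_\chi-K_1\psi$ is nonnegative everywhere and at least $1$ for $|x|\ge r$. Now $h\le f$ everywhere and $h\le0$ for $|x|\ge r$, so $h\le0$ by Lemma \ref{max}. Together with $f\le1$, this shows that $f\le C|x|^\chi$ on $\Rp$.

The estimate for $Lf-f$ follows from \eqref{sub}, Lemma \ref{lin}(i) and $p\le2\chi$. Moreover $\P(|R|>t)\le Ct^{-\chi}$ by \eqref{ftail}. Let $\rho=|x|+|y|>0$. Both $\varphi(\iss Rx)$ and $\varphi(\iss Ry)$ vanish when $|R|\le1/\rho$, so
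\begin{align*}
|f(x)-f(y)|\le k|x-y|^{s_1}\,\E\big[|R|^{s_1};\,|R|>1/\rho\big]\le K|x-y|^{s_1}\rho^{\chi-s_1}.
\end{align*}
This is \eqref{hold}.
\end{proof}

\begin{lem}[Lower bound]\label{lower}
For every $\eta>0$ there is $\gamma_0>0$ with the following property. If $0<\gamma\le\gamma_0$, $t>0$ and
\begin{align}\label{hyp}
f(tx)\ge\gamma\big(e_\chi(x)+\eta\psi(x)\big)\qquad\text{for all }|x|\ge r,
\end{align}
then $\liminf_{x\to0}\widehat f(x)\ge\gamma t^{-\chi}$.
\end{lem}

\begin{proof}
Put $F(x)=f(tx)$ and $h=\gamma(e_\chi+\eta\psi)-F$. Since $L$ commutes with dilations, Lemma \ref{lin}(i) holds for $F$ as well. The function $e_\chi+\eta\psi$ is at most $C_\eta|x|^\chi$, and it is negative for large $|x|$. Hence $h\le C|x|^{s_1}$.

Suppose that $h(x)>0$. Then $|x|<r$ by \eqref{hyp}, and $F(x)\le\gamma C_\eta|x|^\chi$. If $\gamma$ is small enough, then $F(x)\le1/2$, and by \eqref{psi}
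\begin{align*}
Lh(x)-h(x)\ge\gamma\eta c|x|^p-F(x)^2\ge\gamma|x|^p\big(\eta c-\gamma C_\eta^2r^{2\chi-p}\big)\ge0.
\end{align*}
The required smallness of $\gamma$ does not depend on $t$. By Lemma \ref{max}, $h\le0$ everywhere. This means that $\widehat f(tx)\ge\gamma t^{-\chi}(1+\eta\widehat\psi(x))$ for all $x\ne0$, and we let $x\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
Let $\ell=\limsup_{x\to0}\widehat f(x)$, which is finite by Lemma \ref{upper}.

\emph{Step 1: $\ell>0$.} By \eqref{defR}, $R\ge B_\emptyset$ coordinatewise. So for some $\beta>0$ the event that all coordinates of $R$ exceed $\beta$ has positive probability $p_0$. On this event $\iss Rx\ge\beta|x|$. With $t=2/(\beta r)$ we obtain $f(tx)\ge\varphi(2)p_0$ for $|x|\ge r$. Since $e_\chi+\psi$ is bounded above, \eqref{hyp} holds with $\eta=1$ and all small $\gamma$. Lemma \ref{lower} gives $\ell>0$.

\emph{Step 2: $\widehat f(x)\to\ell$ as $x\to0$.} Choose $t_n\to0$ and $u_n\in\Sp$ with $\widehat f(t_nu_n)\to\ell$. Passing to a subsequence, we may assume that $u_n\to u$ and that $f_{t_n}\to h\in\mathcal K$ locally uniformly. Then $\widehat h(u)=\ell$. By Lemma \ref{upper}, $Lf_{t_n}(x)-f_{t_n}(x)=O(t_n^{p-\chi})$ for each $x$, so $Lh=h$. Proposition \ref{liou} shows that $h=\ell e_\chi$.

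Let $0<\ell'<\ell$. As $\widehat\psi$ is bounded above, there is $\eta>0$ such that $\ell'(e_\chi+\eta\psi)<\ell e_\chi$ on $\Rp\setminus\{0\}$. The set of points with $|x|\ge r$ and $e_\chi+\eta\psi\ge0$ is compact, and $f\ge0$. So for all large $n$,
\begin{align*}
f_{t_n}(x)\ge\ell'\big(e_\chi(x)+\eta\psi(x)\big)\qquad\text{for all }|x|\ge r.
\end{align*}
This is \eqref{hyp} with $t=t_n$ and $\gamma=\ell't_n^\chi$, and $\gamma\le\gamma_0$ when $n$ is large. Lemma \ref{lower} gives $\liminf_{x\to0}\widehat f(x)\ge\ell'$, and we let $\ell'\uparrow\ell$.

\emph{Step 3: removing the smoothing.} Put $T(x)=\P(\iss Rx>1)$. For $\theta>1$ we have $f(x)\le T(x)\le f(\theta x)/\varphi(\theta)$. Hence
\begin{align*}
0<\ell\le\liminf_{x\to0}\widehat T(x)\le\limsup_{x\to0}\widehat T(x)\le\frac{\theta^\chi\,\ell}{1-\exp(-k(\theta-1))}.
\end{align*}
So the upper and lower limits of $\widehat T$ are positive and finite, and their ratio is at most $\theta^\chi/(1-\exp(-k(\theta-1)))$. This ratio depends on neither $k$ nor $\theta$. Letting $k\to\infty$ and then $\theta\downarrow1$, we find that $\widehat T(x)$ converges to some $C_\chi\in(0,\infty)$ as $x\to0$. Taking $x=u/t$ with $u\in\Sp$ gives \eqref{tail}.
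\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} G. Alsmeyer, P. Dyszewski, \emph{Thin tails of fixed points of the nonhomogeneous smoothing transform}, Stochastic Process. Appl. 127 (2017), 3014--3041.

\bibitem{BDGM} D. Buraczewski, E. Damek, Y. Guivarc'h, S. Mentemeier, \emph{On multidimensional Mandelbrot cascades}, J. Difference Equ. Appl. 20 (2014), 1523--1567.

\bibitem{BDMM} D. Buraczewski, E. Damek, S. Mentemeier, M. Mirek, \emph{Heavy tailed solutions of multivariate smoothing transforms}, Stochastic Process. Appl. 123 (2013), 1947--1986.

\bibitem{BDZ} D. Buraczewski, E. Damek, J. Zienkiewicz, \emph{Precise tail asymptotics of fixed points of the smoothing transform with general weights}, Bernoulli 21 (2015), 489--504.

\bibitem{BM} D. Buraczewski, S. Mentemeier, \emph{Precise tail asymptotics for attracting fixed points of multivariate smoothing transformations}, arXiv:1502.02397.

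\bibitem{Di} O. Diekmann, \emph{Thresholds and travelling waves for the geographical spread of infection}, J. Math. Biol. 6 (1978), 109--130.

\bibitem{DL} R. Durrett, T. M. Liggett, \emph{Fixed points of the smoothing transformation}, Z. Wahrsch. Verw. Gebiete 64 (1983), 275--301.

\bibitem{F} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{Go} C. M. Goldie, \emph{Implicit renewal theory and tails of solutions of random equations}, Ann. Appl. Probab. 1 (1991), 126--166.

\bibitem{GL} Y. Guivarc'h, \'E. Le Page, \emph{Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions}, Ann. Inst. Henri Poincar\'e Probab. Stat. 52 (2016), 503--574.

\bibitem{GU} Y. Guivarc'h, R. Urban, \emph{Semigroup actions on tori and stationary measures on projective spaces}, Studia Math. 171 (2005), 33--66.

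\bibitem{JO1} P. R. Jelenkovi\'c, M. Olvera-Cravioto, \emph{Information ranking and power laws on trees}, Adv. in Appl. Probab. 42 (2010), 1057--1093.

\bibitem{JO2} P. R. Jelenkovi\'c, M. Olvera-Cravioto, \emph{Maximums on trees}, Stochastic Process. Appl. 125 (2015), 217--232.

\bibitem{K1} H. Kesten, \emph{Random difference equations and renewal theory for products of random matrices}, Acta Math. 131 (1973), 207--248.

\bibitem{K2} H. Kesten, \emph{Renewal theory for functionals of a Markov chain with general state space}, Ann. Probab. 2 (1974), 355--386.

\bibitem{Me1} S. Mentemeier, \emph{A note on Kesten's Choquet--Deny lemma}, Electron. Commun. Probab. 18 (2013); arXiv:1302.5284.

\bibitem{Me2} S. Mentemeier, \emph{The fixed points of the multivariate smoothing transform}, Probab. Theory Related Fields 164 (2016), 401--458.

\bibitem{Mi} M. Mirek, \emph{On fixed points of a generalized multidimensional affine recursion}, Probab. Theory Related Fields 156 (2013), 665--705; arXiv:1111.1756.

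\end{thebibliography}

\end{document}
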